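\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SC}{\textsf{SC}}
\newcommand{\PSC}{\textsf{PSC}}
\newcommand{\LP}{\textsf{LP}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\price}{\mathit{price}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{On the Optimal Reduction From Partial Covering to Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Partial Set Cover} problem asks for a minimum-weight collection of sets covering at least $k$ elements of a given set system. Suppose that the Set Cover \LP{} can be rounded within a factor $\beta$ on every projection of the system, as is the case for many geometric set systems. Inamdar and Varadarajan derived a $(2\beta+2)$-approximation for Partial Set Cover from this assumption, and Chekuri, Quanrud and Zhang improved the ratio to $\frac{\ee}{\ee-1}(\beta+1)$. We obtain the ratio
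\[
\beta^{\beta/(\beta-1)}=\beta+\ln\beta+o(1),
\]
which is smaller for every $\beta\ge1$. We also show that this is optimal up to an additive constant: under the same assumption, it is \textsf{NP}-hard to achieve the ratio $\beta+\ln\beta-3$.
\end{abstract}

\section{Introduction}

An instance of Set Cover (\SC) consists of a set $X$ of $n$ elements and a collection $\cS$ of subsets of $X$, where each $S_i\in\cS$ has a weight $w_i\ge0$. One seeks a lightest subcollection whose union is $X$. The greedy algorithm is a $(1+\ln n)$-approximation \cite{Chvatal}, and for general set systems this is essentially the best one can expect \cite{Feige}.

Geometry often helps. There are constant-factor approximations for covering points by weighted disks in the plane or weighted halfspaces in $\mathbb R^3$ \cite{Varadarajan,CGKS}, and an $O(\log\log n)$-approximation for piercing boxes in $\mathbb R^3$ by unweighted points \cite{AES}. These algorithms round the natural Linear Program (\LP). They keep working when elements are deleted, since what remains is an instance of the same kind.

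In Partial Set Cover (\PSC) we are also given an integer $k$, and it suffices to cover any $k$ elements. The greedy guarantee extends to \PSC{} \cite{Slavik}, as do the factor $2$ for Vertex Cover \cite{BB} and the factor $f$ for systems of maximum frequency $f$ \cite{GKS}. K\"onemann, Parekh and Segev \cite{KPS} turn any Lagrangian multiplier preserving $\alpha$-approximation for the prize-collecting problem into a $(\frac43+\eps)\alpha$-approximation for \PSC. Mestre \cite{Mestre} shows that the factor $\frac43$ is necessary in that model, and avoids it for totally balanced systems. Such results need more than a rounding algorithm for \SC, and where they apply they can be stronger than the general bounds below.

Inamdar and Varadarajan \cite{IV} showed that rounding alone is enough. If the \SC{} \LP{} can be rounded within a factor $\beta$ on every subset of the elements, then \PSC{} has a $(2\beta+2)$-approximation. Chekuri, Quanrud and Zhang \cite{CQZ} lowered the ratio to $\frac{\ee}{\ee-1}(\beta+1)$; see also the joint journal article \cite{CIQVZ}. As far as we know, this is the best bound to date. Later work treats a fixed number of covering constraints \cite{BCK} and geometric Maximum Coverage \cite{BCM}.

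\paragraph*{Our Results and Techniques}
Let $\rho(\beta)=\beta^{\beta/(\beta-1)}$ for $\beta>1$, and let $\rho(1)=\ee$ be its limit at $1$. We prove the following.
\begin{enumerate}
\item Under the hypothesis of \cite{IV}, \PSC{} has a $\rho(\beta)$-approximation (Theorem~\ref{thm:main}), also when the elements have profits. We have $\rho(\beta)<\frac32(\beta+1)$ for all $\beta\ge1$, and $\rho(\beta)=\beta+\ln\beta+o(1)$ as $\beta\to\infty$. Table~\ref{tbl} compares the bounds.
\item Under the same hypothesis, for every rational $\beta\ge4$, it is \textsf{NP}-hard to approximate \PSC{} within $\beta+\ln\beta-3$ (Theorem~\ref{thm:hard}). So both the term $\beta$ and the term $\ln\beta$ are exact.
\item The hard instances are weighted and not geometric, and we do not claim that they remain roundable when sets are deleted, which \cite{CQZ} assumes. If rounding must work for all weights and after all deletions, we prove a weaker lower bound: the \PSC{} \LP{} can have integrality gap $\beta+\frac13\ln\beta-O(\log\log\beta)$, even after the usual preprocessing (Theorem~\ref{thm:gap}). In that setting the coefficient of $\ln\beta$ remains open.
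\end{enumerate}

\begin{table}[hbt]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Ratio & $\beta=1$ & $\beta=2$ & $\beta=4$ & $\beta=10$ & $\beta=100$\\
\hline
$2\beta+2$ \cite{IV} & 4 & 6 & 10 & 22 & 202\\
$\frac{\ee}{\ee-1}(\beta+1)$ \cite{CQZ} & 3.16 & 4.75 & 7.91 & 17.40 & 159.78\\
$\rho(\beta)$ (this article) & 2.72 & 4 & 6.35 & 12.92 & 104.76\\
\hline
\end{tabular}
\caption{Approximation ratios for \PSC, given a rounding factor $\beta$ for \SC.}
\label{tbl}
\end{table}

The algorithm is built from known steps. As in \cite{IV}, elements whose fractional coverage reaches a threshold are passed to the \SC{} rounding algorithm. As in \cite{CQZ}, the solution is then completed greedily. Both papers fix the threshold in advance. We try every threshold, a device familiar from prize-collecting problems (see \cite{WS}). What is new is the analysis. We express the cost of the greedy phase through the sorted coverage values. If every threshold were too expensive, these values would satisfy a differential inequality, and integrating it shows that the \LP{} solution covers fewer than $k$ elements.

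The hardness proof starts from Feige's partition gadget \cite{Feige}. We add two things to it: sets that make the \SC{} \LP{} easy to round, and randomly damaged copies of the elements, which these added sets cover poorly.

Sections~\ref{sec:prelim} and~\ref{sec:pre} set up the \LP{} and reduce the main theorem to a rounding statement, which is proved in Section~\ref{sec:round}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:gen} the extension to profits.

\section{Preliminaries}\label{sec:prelim}

\textbf{\LP{} Formulation.}
For $x\in[0,1]^{\cS}$ let $\cost(x)=\sum_iw_ix_i$, and for $\Sigma\subseteq\cS$ let $w(\Sigma)$ be its total weight. We call $x$ a \emph{fractional cover} of $Y\subseteq X$ if $\sum_{i:e\in S_i}x_i\ge1$ for all $e\in Y$. These are the solutions of the \SC{} \LP{} for the projection of the system onto $Y$. The \PSC{} \LP{} is
\begin{align}
\text{minimize}\quad&\cost(x)\nonumber\\
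\text{subject to}\quad&\textstyle\sum_{i:e_j\in S_i}x_i\ge z_j\qquad(e_j\in X),\label{eq:cov}\\
&\textstyle\sum_{e_j\in X}z_j\ge k,\label{eq:k}\\
&x\in[0,1]^{\cS},\quad z\in[0,1]^X.\nonumber
\end{align}
The following is the hypothesis of \cite{IV}.

\begin{definition}
Let $\beta\ge1$. A family of weighted set systems is \emph{$\beta$-roundable} if there is a polynomial-time procedure $\textsc{Round}(Y,x)$ with the following property. Given a system $(X,\cS)$ of the family, a subset $Y\subseteq X$ and a fractional cover $x$ of $Y$, it returns a subcollection of $\cS$ that covers $Y$ and has weight at most $\beta\cdot\cost(x)$. We also call the members of the family $\beta$-roundable.
\end{definition}

\noindent\textbf{The Approximation Ratio.} We record the estimates for $\rho=\rho(\beta)$ that we use.

\begin{claim}\label{cl:rho}
For all $\beta\ge1$ we have $\rho\ge2$ and
$\beta+\ln\beta<\rho\le\beta+\ln\beta+\ee-1<\frac32(\beta+1)$.
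Moreover, $\rho=\beta+\ln\beta+O(\ln^2\beta/\beta)$ as $\beta\to\infty$.
\end{claim}
\begin{proof}
Let $y=\ln\beta/(\beta-1)$, with $y=1$ if $\beta=1$. Then $\rho=\beta\ee^y$ and $\beta y=\ln\beta+y$. The standard inequalities $1-1/\beta\le\ln\beta\le(\beta-1)/\sqrt\beta$ give $1/\beta\le y\le1/\sqrt\beta$. Since $1+y\le\ee^y\le1+y+(\ee-2)y^2$ on $[0,1]$,
\[
\beta+\ln\beta+y\;\le\;\rho\;\le\;\beta+\ln\beta+y+(\ee-2)\beta y^2 .
\]
The assertions follow, using $\beta+1/\beta\ge2$ and $\ln\beta\le\beta/2+\ln2-1$.
\end{proof}

\section{Preprocessing}\label{sec:pre}

The \PSC{} \LP{} can buy a tiny fraction of one large set, so its integrality gap is unbounded. The standard remedy is to guess the heaviest set of an optimal solution \cite{BB,GKS,IV}, and we use it unchanged.

Let $(X',\cS',k')$ be the input, with $k'\ge1$ and optimal value $\OPT$. Number the sets so that $w_1\le w_2\le\dots$. For each index $p$ form the residual instance
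\[
X_p=X'\setminus S_p,\qquad \cS_p=\{S_1,\dots,S_{p-1}\},\qquad k_p=k'-|S_p|.
\]
If $k_p\le0$, let $\Sigma_p=\emptyset$. If $k_p>0$ and the residual \LP{} is infeasible, discard $p$. Otherwise let $\Sigma_p$ be the result of applying Theorem~\ref{thm:round} to an optimal solution of that \LP. Each $\Sigma_p\cup\{S_p\}$ covers at least $k'$ elements, and we output the lightest one.

\begin{lemma}\label{lem:pre}
Let $p$ be the largest index of a set in some optimal solution. Then $p$ is not discarded, and $w(\Sigma_p\cup\{S_p\})\le\rho\cdot\OPT$.
\end{lemma}
\begin{proof}
This is clear if $k_p\le0$. Otherwise, the other sets of the optimal solution lie in $\cS_p$ and cover at least $k_p$ elements of $X_p$. Hence the residual \LP{} has value at most $\OPT-w_p$. No set of $\cS_p$ weighs more than $w_p$. Theorem~\ref{thm:round} and $\rho\ge2$ give
\[
w(\Sigma_p\cup\{S_p\})\le\rho(\OPT-w_p)+2w_p\le\rho\cdot\OPT.\qedhere
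\]
\end{proof}

This yields the main result.

\begin{theorem}\label{thm:main}
For every $\beta\ge1$, \PSC{} on $\beta$-roundable set systems has a polynomial-time approximation algorithm with ratio $\rho(\beta)$, where $\rho(\beta)=\beta^{\beta/(\beta-1)}$ for $\beta>1$ and $\rho(1)=\ee$.
\end{theorem}

The algorithm is deterministic if \textsc{Round} is. It does not need to know $\beta$, which may depend on the instance.

\section{Rounding Algorithm}\label{sec:round}

Fix a $\beta$-roundable system $(X',\cS')$ and a residual instance $(X,\cS,k)$, where $X\subseteq X'$, $\cS\subseteq\cS'$ and $1\le k\le n=|X|$. We extend vectors on $\cS$ by zeros before passing them to \textsc{Round}. That procedure may return sets of $\cS'\setminus\cS$, which does no harm.

\begin{theorem}\label{thm:round}
Given a feasible solution $(x,z)$ of the \PSC{} \LP{} for $(X,\cS,k)$, one can find in polynomial time a collection $\Sigma\subseteq\cS'$ that covers at least $k$ elements of $X$ and satisfies $w(\Sigma)\le\rho\cdot\cost(x)+B$. Here $B$ is the largest weight of a set in $\cS$.
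\end{theorem}

\subsection{Algorithm for Choosing the Threshold}

Let $d=n-k$ be the number of elements that may stay uncovered. Number the elements so that $z_1\le\dots\le z_n$. Let $\varphi:[0,n]\to\mathbb R$ be the continuous function with $\varphi(0)=0$ and slope $z_j$ on $(j-1,j)$. It is nondecreasing, its slopes are at most $1$, and $\varphi(n)\ge n-d$ by \eqref{eq:k}. Therefore
\begin{equation}\label{eq:phi}
\varphi(t)\ge t-d\qquad\text{for all }t\in[0,n].
\end{equation}
In particular $\varphi(d+1)\ge1$, so $z_{j+1}>0$ whenever $d\le j<n$.

\begin{algorithm}[hbt]
\caption{$\textsc{BestThreshold}(X,\cS,k,x,z)$}\label{alg}
\begin{algorithmic}[1]
\For{$j=d,\dots,n$}
  \If{$j<n$}
    \State $\Gamma_j\gets\textsc{Round}\big(\{e_{j+1},\dots,e_n\},\ \min\{1,x/z_{j+1}\}\big)$\label{ln:round}
  \Else
    \State $\Gamma_j\gets\emptyset$
  \EndIf
  \While{the set $U\subseteq X$ of elements not covered by $\Gamma_j$ has $|U|>d$}
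    \State add to $\Gamma_j$ a set $S_i\in\cS$ that meets $U$ and minimizes $w_i/|S_i\cap U|$
  \EndWhile
\EndFor
\State \Return the lightest of $\Gamma_d,\dots,\Gamma_n$
\end{algorithmic}
\end{algorithm}

Write $C=\cost(x)$. The minimum in Line~\ref{ln:round} of Algorithm~\ref{alg} is taken coordinatewise. By \eqref{eq:cov}, the resulting vector is a fractional cover of $\{e_{j+1},\dots,e_n\}$. So that line buys sets of weight at most $\beta C/z_{j+1}$. In iteration $j$, the while loop starts with $|U|\le j$.

\subsection{Analysis}

We begin with a single greedy step.

\begin{claim}\label{cl:step}
If $U\subseteq X$ and $|U|>d$, then some $S_i\in\cS$ meets $U$ and has $w_i/|S_i\cap U|\le C/\varphi(|U|)$.
\end{claim}
\begin{proof}
By \eqref{eq:cov}, the ordering of the elements, and \eqref{eq:phi},
\[
\sum_ix_i|S_i\cap U|\;\ge\;\sum_{e_j\in U}z_j\;\ge\;\varphi(|U|)\;>\;0 .
\]
So some set meets $U$. If $\lambda$ is the least ratio $w_i/|S_i\cap U|$ among such sets, then $C\ge\lambda\sum_ix_i|S_i\cap U|\ge\lambda\varphi(|U|)$.
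\end{proof}

Thus the algorithm runs in polynomial time, and every $\Gamma_j$ covers at least $k$ elements. If $\varphi(d)=0$, then $z_{d+1}=1$ by \eqref{eq:phi}. In this case $w(\Gamma_d)\le\beta C$ and Theorem~\ref{thm:round} holds. From now on assume $\varphi(d)>0$, and define the increasing function
\[
\psi(t)=\int_d^t\frac{ds}{\varphi(s)},\qquad t\in[d,n].
\]

\begin{lemma}\label{lem:greedy}
In iteration $j$, the while loop adds sets of total weight at most $C\psi(j)+B$.
\end{lemma}
\begin{proof}
The last set added weighs at most $B$. Any earlier step lowers $|U|$ from some $u$ to some $u'>d$. By Claim~\ref{cl:step} and the monotonicity of $\varphi$, this step costs at most
\[
C\,\frac{u-u'}{\varphi(u)}\le C\int_{u'}^u\frac{ds}{\varphi(s)}.
\]
The intervals $(u',u)$ are disjoint and lie in $[d,j]$.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{lem:threshold}
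Either $\psi(n)\le\rho$, or $\beta/z_{j+1}+\psi(j)\le\rho$ for some $j$ with $d\le j<n$.
\end{lemma}
\begin{proof}
Suppose that neither holds. Since $\psi(d)=0<\rho-\beta<\psi(n)$, there is a point $t^*\in(d,n)$ with $\psi(t^*)=\rho-\beta$. On $[d,t^*]$ consider
\[
r(t)=\rho-\psi(t)\qquad\text{and}\qquad \Phi(t)=\varphi(t)\,r(t)^\beta .
\]
The function $r$ decreases from $\rho$ to $\beta$, and $r'=-1/\varphi$.

Let $t\in(d,t^*)$ be a non-integer and let $j=\lfloor t\rfloor$. Then $\varphi'(t)=z_{j+1}$, and by assumption $\beta/z_{j+1}>\rho-\psi(j)\ge r(t)$. Hence
\[
\Phi'(t)=r(t)^{\beta-1}\big(\varphi'(t)\,r(t)-\beta\big)<0 .
\]
Since $\Phi$ is continuous, it is strictly decreasing. That is, $\varphi(t)>\varphi(t^*)\,(\beta/r(t))^\beta$ for $d\le t<t^*$. It follows that
\[
t^*-d=\int_d^{t^*}\varphi(t)\,\big(-r'(t)\big)\,dt\;>\;\varphi(t^*)\int_\beta^\rho\Big(\frac\beta r\Big)^{\beta}dr .
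\]
The last integral equals $1$. For $\beta=1$ it is $\ln\ee$. For $\beta>1$ we have $\rho^{1-\beta}=\beta^{-\beta}$, so it is
\[
\frac{\beta^\beta\,(\beta^{1-\beta}-\rho^{1-\beta})}{\beta-1}=\frac{\beta-1}{\beta-1}.
\]
Thus $\varphi(t^*)<t^*-d$, which contradicts \eqref{eq:phi}.
\end{proof}

By Lemma~\ref{lem:greedy}, we have $w(\Gamma_n)\le C\psi(n)+B$, and $w(\Gamma_j)\le C\,(\beta/z_{j+1}+\psi(j))+B$ for $d\le j<n$. By Lemma~\ref{lem:threshold}, one of these bounds is at most $\rho C+B$. This proves Theorem~\ref{thm:round}.

\section{Lower Bounds}\label{sec:lower}

We now show that Theorem~\ref{thm:main} can be improved by at most an additive constant, unless $\mathsf P=\mathsf{NP}$.

\begin{theorem}\label{thm:hard}
For every rational $\beta\ge4$, there is a $\beta$-roundable family of weighted set systems on which it is \textsf{NP}-hard to distinguish \PSC{} instances with $\OPT\le1$ from those with $\OPT>\beta+\ln\beta-3$.
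\end{theorem}
\begin{proof}
Section~\ref{sec:constr} gives a polynomial-time reduction from Label Cover. Its outputs form a $\beta$-roundable family by Lemma~\ref{lem:roundable}. The gap follows from Lemmas~\ref{lem:yes} and~\ref{lem:no}.
\end{proof}

\subsection{Reduction From Label Cover}\label{sec:constr}

A Label Cover instance consists of a simple biregular bipartite graph with sides $V_L$ and $V_R$, alphabets $L$ and $R$, and a map $\pi_{uv}:L\to R$ for each edge $uv$, where $u\in V_L$ and $v\in V_R$. A labeling assigns $\lambda_u\in L$ to each $u\in V_L$ and $\sigma_v\in R$ to each $v\in V_R$. It satisfies $uv$ if $\pi_{uv}(\lambda_u)=\sigma_v$. The \emph{value} of the instance is the largest fraction of edges satisfied by a labeling. We use the following consequence of the PCP theorem and parallel repetition \cite{ALMSS,Raz}; see \cite{Feige} for regularity.

\begin{theorem}[\cite{ALMSS,Raz,Feige}]\label{thm:lc}
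For every $\eta>0$ there are finite alphabets $L,R$ for which it is \textsf{NP}-hard to distinguish Label Cover instances of value $1$ from those of value at most $\eta$.
\end{theorem}

\noindent\textbf{Constants.}
Since $\ln20<3$, we can fix an integer $D\ge2$ and $\delta\in(0,1)$ such that, with $\theta=D/(D-1)$,
\begin{equation}\label{eq:const}
\frac{1-\delta}{\theta}\Big(\beta+\ln\beta-\ln20+\ln(1-\delta)\Big)>\beta+\ln\beta-3 .
\end{equation}
Let $\ell=\lceil4\beta D/\delta\rceil$ and $\eta=\delta/(2D^2\ell^2)$, and take an instance from Theorem~\ref{thm:lc} for this $\eta$.

\medskip\noindent\textbf{Stars and Ports.}
A \emph{star} is a tuple $\tau=(v,u_1,\dots,u_D)$, where $v\in V_R$ and the $u_i$ are neighbors of $v$, not necessarily distinct. When the star is understood, we write $\pi_i$ for $\pi_{u_iv}$. Let $\cT$ be the set of all stars. In a uniformly random star, $v$ is uniform and the $u_i$ are independent uniform neighbors of $v$. By biregularity, each $u_i$ is uniform in $V_L$.

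Let $P=[D]\times L$, and call its members \emph{ports}. For $y\in\mathbb R^P$ and $Q\subseteq P$ write $y(Q)=\sum_{p\in Q}y_p$. Call $y$ \emph{flat} if $y\in[0,2/\beta]^P$.

Define a distribution $\nu$ on subsets $F\subseteq P$ as follows. Draw an integer $J\ge1$ with $\Pr[J=j]=2^{-j}$. Then put each port in $F$ independently with probability $q_J=\min\{1,2J/\beta\}$. Every port lies in $F$ with probability
\[
\eps:=\E[q_J]\le4/\beta .
\]
The variable $q_J$ takes finitely many rational values, each with rational probability. So the numbers $\nu(F)$ are rational. Let $M$ be a common denominator of them.

\medskip\noindent\textbf{Elements.}
A \emph{type} is a triple $(\tau,h,F)$ with $\tau\in\cT$, $h:R\to[D]$ and $F\subseteq P$. An element of this type belongs to the star $\tau$, and its \emph{port set} is $P_\tau(h)\setminus F$, where
\[
P_\tau(h)=\{(i,\lambda)\in P: h(\pi_i(\lambda))=i\}.
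\]
We create $M\nu(F)$ \emph{soft} elements of each type $(\tau,h,F)$. Let $d$ be $\eps$ times the total number of soft elements. This is an integer, because $\eps M$ is. We also create $d+1$ \emph{hard} elements of each type $(\tau,h,\emptyset)$. Finally, we set $k=|X|-d$. A feasible solution must therefore cover every hard element and all but at most an $\eps$ fraction of the soft elements, since the sets below do not distinguish elements of the same type.

\medskip\noindent\textbf{Sets.} There are two kinds of sets.
\begin{itemize}
\item For $u\in V_L$ and $\lambda\in L$, the \emph{label set} $S_{u,\lambda}$ has weight $1/|V_L|$. It contains an element of the star $(v,u_1,\dots,u_D)$ if the element has a port $(i,\lambda)$ with $u_i=u$.
\item For a star $\tau$ and a flat vector $y$, let $X_\tau(y)$ consist of the elements of $\tau$ whose port set $Q$ has $y(Q)\ge1$. Put
\[
\price(y)=\frac{\beta\,y(P)}{D\,|\cT|}.
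\]
Let $A$ be any set of elements of $\tau$ that is a union of types and is contained in $X_\tau(y)$ for some flat $y$. Let $y^A$ be such a vector of least price. Then $A$ is a \emph{local set} of $\tau$, with weight $w(A)=\price(y^A)$.
\end{itemize}

For fixed $\beta$, there are polynomially many stars. Each has a constant number of types and of local sets, and each $y^A$ is the solution of a linear program of constant size. Hence the reduction takes polynomial time. The output lists elements and sets under the names above, so the rounding procedure can use this structure.

\subsection{Analysis}

\begin{lemma}\label{lem:roundable}
The set systems produced by the reduction are $\beta$-roundable.
\end{lemma}
\begin{proof}
Let $x$ be a fractional cover of $Y$. First buy every label set with $x_{u,\lambda}\ge1/\beta$. Put $a_{u,\lambda}=0$ for these sets and $a_{u,\lambda}=x_{u,\lambda}$ for the other label sets. For each star $\tau$, define $a^\tau\in[0,1/\beta]^P$ by $a^\tau_{(i,\lambda)}=a_{u_i,\lambda}$, and let
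\[
y^\tau=\min\Big\{\frac2\beta,\ a^\tau+2\sum_Ax_Ay^A\Big\}.
\]
The minimum is coordinatewise, and the sum is over the local sets of $\tau$. The vector $y^\tau$ is flat. Buy the local set $X_\tau(y^\tau)$, whose weight is at most $\price(y^\tau)$.

Since each $u_i$ is uniform in a random star, $\sum_\tau\price(a^\tau)=\beta\sum_{u,\lambda}a_{u,\lambda}/|V_L|$. Hence the total weight bought in the two steps is at most
\[
\beta\sum_{u,\lambda}\frac{x_{u,\lambda}}{|V_L|}+2\sum_{A\text{ local}}x_Aw(A)\;\le\;\beta\cdot\cost(x).
\]

Now let $e\in Y$ be an element that the first step does not cover. Let $\tau$ be its star and $Q$ its port set. Let $t=\sum_{A\ni e}x_A$ be its fractional coverage by local sets. Distinct label sets containing $e$ do so through distinct ports in $Q$, so $a^\tau(Q)+t\ge1$. Also $y^A(Q)\ge1$ whenever $e\in A$. Define
\[
y=a^\tau+\sum_{A\ni e}x_Ay^A\quad\text{if }t\le\tfrac12,
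\qquad\qquad
y=\frac1t\sum_{A\ni e}x_Ay^A\quad\text{if }t>\tfrac12 .
\]
In both cases $y$ is flat, $y\le a^\tau+2\sum_Ax_Ay^A$, and $y(Q)\ge1$. Therefore $y^\tau(Q)\ge y(Q)\ge1$, and $e\in X_\tau(y^\tau)$.
\end{proof}

\begin{lemma}\label{lem:yes}
If the Label Cover instance has value $1$, then $\OPT\le1$.
\end{lemma}
\begin{proof}
Take a labeling that satisfies every edge, and buy the sets $S_{u,\lambda_u}$. Their total weight is $1$. Fix $\tau=(v,u_1,\dots,u_D)$ and $h$, and let $i=h(\sigma_v)$. The port $p=(i,\lambda_{u_i})$ lies in $P_\tau(h)$. So the elements of type $(\tau,h,F)$ are covered whenever $p\notin F$. No hard element and at most an $\eps$ fraction of the soft elements are missed, which is at most $d$ elements.
\end{proof}

For the other direction, we first show that a flat vector needs slack in order to survive the removal of $F$.

\begin{claim}\label{cl:erase}
Let $y$ be flat, and let $Q\subseteq P$ have $T:=y(Q)\ge1$. Then
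\[
\Pr_{F\sim\nu}\big[\,y(Q\setminus F)<1\,\big]\ge\tfrac15\,\ee^{-\beta(T-1)} .
\]
\end{claim}
\begin{proof}
Let $\alpha=\beta(T-1)$. We have $\Pr[J\ge\alpha]\ge2^{-\alpha}\ge\ee^{-\alpha}$. It suffices to show that the event has probability at least $\frac15$ given $J=j$, for each $j\ge\max\{1,\alpha\}$.

If $q_j=1$, the event is certain. Otherwise $Z=y(Q\cap F)$ has mean
\[
\mu=q_jT\ge2j/\beta\ge\max\{2/\beta,\ 2(T-1)\}
\]
and variance at most $q_j\sum_{p\in Q}y_p^2\le(2/\beta)\mu\le\mu^2$. Cantelli's inequality gives $\Pr[Z\le\mu/2]\le\mu^2/(\mu^2+\mu^2/4)=\frac45$. If $Z>\mu/2$, then $Z>T-1$, and so $y(Q\setminus F)=T-Z<1$.
\end{proof}

Suppose now that the Label Cover instance has value at most $\eta$. Fix a feasible solution of weight $W\le2\beta$, and let $\Lambda(u)$ be the set of labels $\lambda$ for which it contains $S_{u,\lambda}$. Call a star \emph{good} if the $D$ sets $\pi_i(\Lambda(u_i))$ are pairwise disjoint. The next claim is the usual list-decoding argument; compare \cite{Feige,Moshkovitz}.

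\begin{claim}\label{cl:good}
At least a $1-\delta$ fraction of the stars are good.
\end{claim}
\begin{proof}
Call $u$ \emph{heavy} if $|\Lambda(u)|>\ell$. The average of $|\Lambda(u)|$ is at most $W\le2\beta$. So a random star contains a heavy vertex with probability at most $2\beta D/\ell\le\delta/2$.

Fix $i\ne j$ and any labeling $(\lambda_u)$ of $V_L$. Let $f_{v,\sigma}$ be the fraction of neighbors $u$ of $v$ with $\pi_{uv}(\lambda_u)=\sigma$. Then
\begin{equation}\label{eq:agree}
\Pr_\tau\big[\pi_i(\lambda_{u_i})=\pi_j(\lambda_{u_j})\big]=\E_v\sum_\sigma f_{v,\sigma}^2\le\E_v\max_\sigma f_{v,\sigma}\le\eta .
\end{equation}
Now choose the labels $\lambda_u$ independently and uniformly from $\Lambda(u)$, or arbitrarily if $\Lambda(u)=\emptyset$. Consider a star in which $u_i,u_j$ are not heavy and $\pi_i(\Lambda(u_i))$ meets $\pi_j(\Lambda(u_j))$. The event in \eqref{eq:agree} holds for it with probability at least $1/\ell^2$ (and surely if $u_i=u_j$). Hence such stars form at most an $\ell^2\eta$ fraction. Summing over the pairs $i,j$ gives at most $D^2\ell^2\eta=\delta/2$.
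\end{proof}

\begin{lemma}\label{lem:no}
If the Label Cover instance has value at most $\eta$, then $\OPT>\beta+\ln\beta-3$.
\end{lemma}
\begin{proof}
Since $2\beta>\beta+\ln\beta-3$, it suffices to consider a feasible solution of weight $W\le2\beta$, as above. For a star $\tau$, let $s_\tau=\frac1D\sum_i|\Lambda(u_i)|$. Let $g_\tau$ be $|\cT|$ times the weight of the local sets of $\tau$ in the solution. Then $\E_\tau[s_\tau+g_\tau]=W$.

Fix a good star $\tau$. Let $H$ be the set of functions $h:R\to[D]$ such that $h(\sigma)\ne i$ for all $i$ and all $\sigma\in\pi_i(\Lambda(u_i))$. For $h\in H$, no element of a type $(\tau,h,F)$ lies in a label set of the solution. Since $\tau$ is good, at most one value is forbidden for each $h(\sigma)$, and at most $Ds_\tau$ arguments $\sigma$ have a forbidden value. Therefore
\begin{equation}\label{eq:H}
\frac{|H|}{D^{|R|}}\ge\Big(1-\frac1D\Big)^{Ds_\tau}\ge\ee^{-\theta s_\tau},
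\qquad\quad
\Pr_{h\in H}\big[p\in P_\tau(h)\big]\le\frac1{D-1}\quad\text{for all }p\in P.
\end{equation}

Let $y$ be the coordinatewise maximum of the vectors $y^A$ over the local sets $A$ of $\tau$ in the solution, with $y=0$ if there are none. Then $y$ is flat, these local sets all lie in $X_\tau(y)$, and $\beta y(P)/D\le g_\tau$. Write $T(h)=y(P_\tau(h))$. All hard elements are covered, so $T(h)\ge1$ for every $h\in H$. By \eqref{eq:H},
\[
\beta\,\E_{h\in H}[T(h)]\le\frac{\beta\,y(P)}{D-1}\le\theta g_\tau .
\]
An element of type $(\tau,h,F)$ is uncovered if $h\in H$ and $y(P_\tau(h)\setminus F)<1$. By \eqref{eq:H}, Claim~\ref{cl:erase} and Jensen's inequality, the fraction of the soft elements of $\tau$ that are uncovered is at least
\[
\ee^{-\theta s_\tau}\cdot\tfrac15\,\E_{h\in H}\big[\ee^{-\beta(T(h)-1)}\big]\;\ge\;\tfrac15\,\ee^{\,\beta-\theta(s_\tau+g_\tau)} .
\]

All stars have the same number of soft elements. By Claim~\ref{cl:good}, the average of $s_\tau+g_\tau$ over the good stars is at most $W/(1-\delta)$. Feasibility and a second use of Jensen's inequality give
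\[
\frac4\beta\;\ge\;\eps\;\ge\;\frac{1-\delta}5\,\exp\Big(\beta-\frac{\theta W}{1-\delta}\Big).
\]
Taking logarithms shows that $W$ is at least the left side of \eqref{eq:const}.
\end{proof}

\subsection{Integrality Gap for Deletion-Closed Families}

The proof of Lemma~\ref{lem:roundable} relies on the presence and the weights of the local sets. The next example shows that the \LP{} loses a logarithmic term even when rounding works for all weights and after all deletions.

\begin{theorem}\label{thm:gap}
Let $b$ be a sufficiently large integer and let $\beta=4b/3$. There is a set system that is $\beta$-roundable for every choice of weights, also after deleting any elements and sets, and that has the following property. For unit weights and a suitable $k$, the optimal value $C^*$ of the \PSC{} \LP{} satisfies
\[
\OPT\ge\big(\beta+\tfrac13\ln\beta-O(\log\log\beta)\big)\,(C^*+1).
\]
\end{theorem}

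The term $+1$ accounts for the set guessed in Section~\ref{sec:pre}.

\begin{proof}
\emph{Construction.} We use the parameters
\[
m=b^3,\quad N=2b^5,\quad r=3\lceil1+\ln N\rceil,\quad \gamma=\frac r{2b},\quad d=3\gamma N,\quad t=\frac1{2b}\ln\frac1{12\gamma}.
\]
There are three classes of $m$ sets each, and we specify an element by the sets that contain it. For every two classes and every choice of $b$ sets from each, create $d+1$ hard elements lying in exactly these $2b$ sets. For each class, create $N$ soft elements. Each lies in $2b-r$ sets of that class, chosen uniformly at random and independently of the other elements. Let $k=|X|-d$.

Fix at most $tm$ sets of one class. A soft element of that class avoids them all with probability at least
\[
\Big(1-\frac{tm}{m-2b}\Big)^{2b}=(1-o(1))\,12\gamma\ge8\gamma .
\]
By the Chernoff bound, more than $4\gamma N>d$ soft elements avoid them, except with probability $\ee^{-\gamma N}=\ee^{-rb^4}$. There are at most $3\cdot2^m$ such subcollections. So we can fix an outcome in which each of them misses more than $d$ soft elements of its class.

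\emph{The gap.} Let $x_i=1/(2b)$ for all sets, $z_j=1$ for hard elements, and $z_j=1-\gamma$ for soft elements. This is feasible, so $C^*\le3m/(2b)$. An integral solution takes more than $tm$ sets from every class. It also covers all hard elements, so at most one class has $b$ or more sets left out. Thus
\[
\frac{\OPT}{C^*+1}\ge\frac{2(m-b)+tm}{3m/(2b)+1}=\beta+\frac13\ln\frac b{6r}-o(1),
\]
which is the stated bound.

\emph{Rounding.} Take arbitrary weights and a fractional cover $x$ of $Y$. Put $y_i=bx_i$ and $a_i=\max\{0,y_i-\frac12\}$. For the hard elements we use a threshold form of the $\frac43$-rounding for Vertex Cover in $3$-colored graphs \cite{Hochbaum}. Choose a class and a number $\xi\in(0,\frac12)$ uniformly at random. Give this class the threshold $\frac12+\xi$, and the other two classes the threshold $\frac12-\xi$. Buy each set $S_i$ for which $y_i$ is at least the threshold of its class.

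A hard element of $Y$ lies in two sets $S_i,S_j$ from different classes with $y_i+y_j\ge1$. Their thresholds sum to at most $1$, so the element is covered. The set $S_i$ is bought with probability $\frac43y_i$ if $y_i\le\frac12$, and with probability at most $\frac23+\frac13(2y_i-1)$ otherwise. In both cases this bound equals $\beta x_i-\frac23a_i$. By trying the $O(m)$ distinct outcomes, we find one of weight at most $\beta\cdot\cost(x)-\frac23\sum_iw_ia_i$.

A soft element $e\in Y$ has $\sum_{i:e\in S_i}a_i\ge b-(2b-r)/2=r/2$. So $\min\{1,2a/r\}$ is a fractional cover of the soft elements of $Y$. Each set contains at most $N$ soft elements. On sets of size at most $N$, the greedy algorithm pays at most $1+\ln N$ times the cost of any fractional cover \cite{Chvatal}. Run on the sets with $a_i>0$, it therefore covers the soft elements of $Y$ with weight at most $\frac23\sum_iw_ia_i$.

The total weight is at most $\beta\cdot\cost(x)$. Only sets with $x_i>0$ are bought, so the procedure still works after sets are deleted.
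\end{proof}

\section{Generalization of \PSC}\label{sec:gen}

Suppose that each element $e_j$ has a profit $p_j\ge0$, and that the covered elements must have total profit at least $K>0$. This version is considered in \cite{KPS,IV}. Theorem~\ref{thm:main} holds for it with the same ratio, after the following changes.

Discard the elements of zero profit, and replace \eqref{eq:k} by $\sum_jp_jz_j\ge K$. Write $p(U)$ for the total profit of $U$. In the preprocessing, subtract the profit of the guessed set from $K$.

For the rounding, order the elements by $z_j$ as before. Let $t_j=p_1+\dots+p_j$, with $t_0=0$, and let $d=t_n-K$. Give $\varphi:[0,t_n]\to\mathbb R$ the slope $z_j$ on $(t_{j-1},t_j)$. Then \eqref{eq:phi} holds on $[0,t_n]$, and $\sum_{e_j\in U}p_jz_j\ge\varphi(p(U))$ for every $U$. Algorithm~\ref{alg} now tries $j=n$ and all $j<n$ with $t_{j+1}>d$; for the latter, \eqref{eq:phi} gives $z_{j+1}>0$. Its greedy loop uses $p(U)$ and $p(S_i\cap U)$ in place of cardinalities, and Claim~\ref{cl:step} holds with the same substitution.

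If $\varphi(d)=0$, the first index $j$ tried has $t_j\le d$ and $z_{j+1}=1$, so it gives a solution of weight at most $\beta C$. Otherwise define $\psi$ on $[d,t_n]$ as before. The proofs of Lemmas~\ref{lem:greedy} and~\ref{lem:threshold} then apply with $\psi(\max\{t_j,d\})$ in place of $\psi(j)$. In Lemma~\ref{lem:threshold}, the index $\lfloor t\rfloor$ is replaced by the index $j$ with $t_j<t<t_{j+1}$. At most $n+1$ indices are tried, so the running time is polynomial even when the profits are given in binary.

\end{document}
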